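\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dg}{^\circ}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Least-Distorted Tetrahedral Tile of Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the space-filling tetrahedron that is closest to regular in affine distortion, with no assumption on the tiling: it need not be face-to-face, periodic, or orientation-preserving. The unique minimizer is the Sommerville No.~1, with distortion $\sqrt2$. It is also the unique tile with the least ratio of longest edge to shortest edge.
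\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bongiovanni, Diaz, Kakkar, and Sothanaphan \cite{BDKS} proved that the Sommerville No.~1, the tetrahedron with vertices
$$(\pm1,0,0),\qquad(0,\pm1,1),$$
has the least area for its volume among tetrahedra that tile space face-to-face. They read this as saying that it is the face-to-face tile nearest to the regular tetrahedron, and they close by asking about tilings that are not face-to-face.

We determine the tile nearest to the regular tetrahedron among \emph{all} tilings. Nearness is measured as follows. Take an affine map from a regular tetrahedron onto $T$. The \emph{distortion} $\kappa(T)$ is the ratio of the largest to the smallest singular value of its linear part. It depends only on the shape of $T$.

\begin{theorem}[Thm.~\ref{thm:main}]
If congruent copies of a tetrahedron $T$ tile $\R^3$ in any manner, then $\kappa(T)\ge\sqrt2$. Equality holds only for the Sommerville No.~1.
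\end{theorem}

\begin{cor}[Cor.~\ref{cor:edge}]
The longest edge of a tetrahedral tile is at least $2/\sqrt3$ times the shortest. Equality holds only for the Sommerville No.~1.
\end{cor}

The theorem is a sharp quantitative form of the classical fact that the regular tetrahedron does not fill space. As far as we know, it is the first optimality theorem for tetrahedral tiles with no hypothesis on the tiling.

The difficulty is that in a general tiling an edge may cross a face and edges of different lengths may overlap. The tetrahedra with $\kappa<\sqrt2$ have dihedral angles ranging from about $53\dg$ up to $90\dg$, and many of them have three angles that sum to $180\dg$. So such contacts cannot be ruled out one at a time. We show instead that they are too scarce to help. At least five sixths of all edge length must lie in rings of exactly five tiles (Prop.~\ref{prop:five}). Since five is odd, such a ring usually contains two faces that do not match. A planar inequality shows that mismatched faces use up a definite share of the remaining sixth (Prop.~\ref{prop:cost}). Hence many rings of five must be face-to-face or nearly so, and no tetrahedron in our range can supply enough of them.

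We do not obtain a list of all tetrahedral tiles, and we do not settle the least-\emph{area} problem for tilings that are not face-to-face. Remark~\ref{rem:area} explains which part of that problem the theorem covers.

\subsection*{Outline of paper}
Section~\ref{sec:tet} fixes notation and sets up averages over a tiling. Section~\ref{sec:prev} reviews earlier work. Section~\ref{sec:dist} turns the bound $\kappa\le\sqrt2$ into bounds on angles, lengths, and areas, and reduces the theorem to acute tetrahedra.

Section~\ref{sec:rings} proves the main inequalities, and Section~\ref{sec:graphs} connects them with edge-length graphs. Sections~\ref{sec:none} and \ref{sec:three} eliminate all acute candidates. Section~\ref{sec:best} assembles the proof and lists open problems.

\subsection*{Note on computation}
No step relies on a computer search, and no earlier classification of tiles is used.

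\section{Tetrahedra and Tilings}\label{sec:tet}

Section~\ref{sec:tet} collects standard formulas and describes an arbitrary tiling near an edge.

We follow the notation of \cite{BDKS}. The tetrahedron $T=V_1V_2V_3V_4$ has volume $V$. Its face opposite $V_i$ is $F_i$, and its edge $e_{ij}=V_iV_j$ has length $d_{ij}$ and dihedral angle $\theta_{ij}$. We write $\angle jik$ for the face angle $V_jV_iV_k$, and we call $T$ \emph{acute} if every $\theta_{ij}<90\dg$. Two dihedral angles at a vertex are equal exactly when the opposite face angles at that vertex are equal.

For $\{i,j,k,l\}=\{1,2,3,4\}$, we have
\begin{equation}\label{eq:basic}
d_{ij}=\frac{2\abs{F_k}\abs{F_l}\sin\theta_{ij}}{3V},\qquad
\sum_i\abs{F_i}^2=2\sum_{i<j}\abs{F_k}\abs{F_l}\cos\theta_{ij},
\end{equation}
and by \cite[Thm.~1]{WD},
\begin{equation}\label{eq:cos}
16\abs{F_k}\abs{F_l}\cos\theta_{ij}
=d_{ij}^2\,(d_{ik}^2+d_{il}^2+d_{jk}^2+d_{jl}^2-2d_{kl}^2-d_{ij}^2)
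+(d_{ik}^2-d_{jk}^2)(d_{jl}^2-d_{il}^2).
\end{equation}
If $d_{13}=d_{14}=d_{23}=d_{24}$, those four edges have the same dihedral angle, and
\begin{equation}\label{eq:four}
\cos\theta_{13}=\sin(\theta_{12}/2)\sin(\theta_{34}/2).
\end{equation}
If $d_{12}=d_{13}=d_{14}=a$, then $V_1$ lies at some height $h$ over the circumcenter of $F_1$. Hence for $\{i,j,k\}=\{2,3,4\}$,
\begin{equation}\label{eq:cone}
\sin\theta_{ij}=\frac{h}{\sqrt{a^2-d_{ij}^2/4}},\qquad
\cos\theta_{ij}=\tan\frac{\angle i1j}{2}\,\cot\angle ikj.
\end{equation}

A \emph{tiling} is a covering of $\R^3$ by copies of $T$ with disjoint interiors. Mirror images are allowed. Every tiling is locally finite. We fix an isometry from $T$ to each tile, so that the edges of each tile are labeled.

\begin{definition}
A point $x$ on an edge of a tile is \emph{generic} if it is not a vertex of any tile and all edges through $x$ are collinear. Near a generic point, each tile containing $x$ looks like a wedge or a half-space, and at most one looks like a half-space. If none does, the wedges form a \emph{ring}, and their angles sum to $360\dg$. Otherwise they form a \emph{fan}, and their angles sum to $180\dg$. A \emph{five-ring} is a ring of five wedges.
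\end{definition}

All but finitely many points of each edge are generic. This has the following consequence.

\begin{lemma}\label{lem:rational}
Suppose that $T$ tiles, that $\theta$ is one of its dihedral angles, and that each dihedral angle different from $\theta$ is a rational number of degrees. Then $2\cos\theta$ and $2\cos2\theta$ are algebraic integers.
\end{lemma}

\begin{proof}
A ring or fan containing $\theta$ shows that $\theta$ is a rational number of degrees.
\end{proof}

Sort the generic points into finitely many \emph{types} $\tau$. A type records whether the point carries a ring or a fan, and the number $n_{ij}(\tau)$ of wedges that come from $e_{ij}$. In Section~\ref{sec:rings} it will also record the weights defined there.

Let $B_R$ be the ball of radius $R$ about the origin, and let $N(R)$ be the number of tiles meeting it. Then $N(R)$ has order $R^3$, while only $O(R^2)$ tiles come within any fixed distance of $\partial B_R$. Choose a sequence $R\to\infty$ along which, for every $\tau$, the length of the set of points of type $\tau$ in $B_R$, divided by $N(R)$, tends to a limit $\lambda_\tau$. Adding up the lengths of all copies of $e_{ij}$ gives
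\begin{equation}\label{eq:average}
\sum_\tau n_{ij}(\tau)\,\lambda_\tau=d_{ij}.
\end{equation}
The \emph{mass} of a type is $\lambda_\tau$ times its number of wedges. The total mass is therefore $\sum d_{ij}$.

\section{Previous Literature}\label{sec:prev}

Section~\ref{sec:prev} recalls the results closest to ours and the ideas that we borrow. Senechal \cite{Sen} surveys the history of the problem.

\subsection*{Sommerville and Goldberg}
Sommerville \cite{So} found four tetrahedra that tile face-to-face without reflections, and Edmonds \cite{Ed} completed the proof that there are no others. Goldberg \cite{Gol} found three infinite families of tiles. A general member of the third family has no face-to-face tiling \cite[Sect.~3]{BDKS}, so the face-to-face hypothesis does exclude tiles.

\subsection*{Optimal tiles}
Gallagher \emph{et al.} \cite{Gal} showed that the Sommerville No.~1 has the least area among Sommerville's four tiles. Ho\v{s}ek \cite{Ho} optimized shape within a one-parameter family of tiles that contains it. The theorem of \cite{BDKS} covers all face-to-face tiles, by a computer-assisted study of 2074 cases. We take from that paper the edge-length graph and the use of parity in it.

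\subsection*{Arbitrary tilings}
Debrunner \cite{De} proved that a tile has Dehn invariant zero. Chentouf and Sun \cite{CS} obtained the sharper condition \eqref{eq:average}. They used it, along with other criteria, to exclude many of the tetrahedra with rational dihedral angles classified in \cite{KKPR}.

Eppstein, Sullivan, and \"Ung\"or \cite{ESU} observed that a triangulation by nearly regular tetrahedra should have average edge valence near $5.1$. Proposition~\ref{prop:five} is a rigorous bound of this kind. They also suggested that no acute tetrahedron tiles, which we confirm when $\kappa\le\sqrt2$. In the plane, Kupavskii, Pach, and Tardos \cite{KPT} used counting to force two triangles of a tiling to share a side. Proposition~\ref{prop:cost} has a similar aim but a different proof.

\section{Distortion}\label{sec:dist}

Section~\ref{sec:dist} describes the tetrahedra with $\kappa\le\sqrt2$. From here through Section~\ref{sec:three}, $T$ is such a tetrahedron. Write $T=A(T_0)$ with $A$ linear and $T_0$ regular, and let $\nu_1,\dots,\nu_4$ be the outward unit normals of $T_0$.

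\begin{lemma}\label{lem:angles}
Every dihedral angle of $T$ lies in $(53.1\dg,90\dg]$. Every face angle $\gamma$ satisfies
$$1/5\le\cos\gamma\le5/7,$$
so $44.4\dg<\gamma<78.5\dg$. If $\theta_{12}=90\dg$, then $T$ is similar to the tetrahedron with vertices $(\pm t,0,0)$, $(0,\pm1,1)$ for some $t\in[1/\sqrt2,1]$.
\end{lemma}

\begin{proof}
We use a form of Wielandt's inequality. For vectors $u,v$ at angle $\alpha$, the ratio $\abs{u-v}/\abs{u+v}$ equals $\tan(\alpha/2)$ if $\abs u=\abs v$. In general it is at least $\tan(\alpha/2)$ when $\alpha\le90\dg$, and it exceeds $1$ when $\alpha>90\dg$.

Suppose that $\tan(\alpha/2)\le1/\sqrt2$, and let $\alpha'$ be the angle between $Au$ and $Av$. The map $A$ changes the ratio by a factor of at most $\sqrt2$. Scaling first so that $\abs u=\abs v$, and then so that $\abs{Au}=\abs{Av}$, gives
$$\tan(\alpha/2)/\sqrt2\le\tan(\alpha'/2)\le\sqrt2\tan(\alpha/2).$$
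Taking $\alpha=60\dg$ bounds the face angles. The same inequality for $A^{-T}$, applied to $\nu_k$ and $-\nu_l$, gives $1/2\le\tan(\theta_{ij}/2)\le1$.

Now let $T_0$ have vertices $(\pm1,0,0)$, $(0,\pm1,\sqrt2)$. If $\theta_{12}=90\dg$, equality holds above. So $A^{-T}$ stretches $\nu_3+\nu_4$ by its largest singular value and $\nu_3-\nu_4$ by its smallest. These vectors lie along the third and second coordinate axes. Hence, up to a similarity, $A=\operatorname{diag}(t,1,1/\sqrt2)$ with $1/\sqrt2\le t\le1$.
\end{proof}

\begin{prop}\label{prop:right}
If $T$ tiles and is not acute, then $T$ is the Sommerville No.~1.
\end{prop}

\begin{proof}
Take $T$ as in Lemma~\ref{lem:angles} and suppose that $t<1$. The edges $e_{12}$ and $e_{34}$ have total length $2t+2<4$, and their angles lie in $(70\dg,90\dg]$. The other four edges have total length $4\sqrt{2+t^2}>6$. Their common angle has cosine $t/\sqrt{2+2t^2}$, so it lies in $(60\dg,66\dg)$.

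By \eqref{eq:average}, some ring, or some fan counted twice, consists of $k$ angles of the first kind and $n$ of the second kind with $2n>3k$. These angles cannot sum to $360\dg$:
\begin{itemize}
\item If $n\ge6$, the sum exceeds $360\dg$.
\item If $n=5$, it is less than $330\dg$ or more than $370\dg$.
\item If $n=4$, it is less than $354\dg$ or more than $380\dg$.
\item If $n\le3$, then $k\le1$ and it is less than $288\dg$.
\end{itemize}
Hence $t=1$.
\end{proof}

From now on we scale $T$ so that $\sum d_{ij}=6$, and we write $\ell$ for its least edge length.

\begin{lemma}\label{lem:lengths}
We have $\ell>0.778$, and every edge has length at most $\sqrt2\,\ell$. A face with sides $x,x,y$ has $y^2\le1.6\,x^2$.
\end{lemma}

\begin{proof}
The second claim is immediate, and the third restates $\cos\gamma\ge1/5$. For the first, rescale temporarily so that $T_0$ has unit edges and the singular values of $A$ are $1$ and two numbers in $[1,\sqrt2]$. Then $\ell\ge1$ and $\sum d_{ij}^2=2\tr A^TA\le10$. Cauchy--Schwarz, applied to the five longest edges, gives $\sum d_{ij}\le(1+\sqrt{45})\,\ell$. Finally, $6/(1+\sqrt{45})>0.778$.
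\end{proof}

\begin{lemma}\label{lem:areas}
The face areas satisfy $\bigl(\sum\abs{F_i}\bigr)^2\ge3.914\sum\abs{F_i}^2$.
\end{lemma}

\begin{proof}
Up to a common factor, $\abs{F_i}^2=\nu_i\cdot H\nu_i$, where $H$ is a multiple of $(A^TA)^{-1}$ with eigenvalues in $[1,2]$. The left side of the inequality is concave in $H$, and the right side is linear. So it suffices to treat $H=I+P$ with $P$ an orthogonal projection. Ranks $0$ and $3$ give the constant $4$.

For ranks $1$ and $2$, the four numbers $\nu_i\cdot H\nu_i$ lie in $[1,2]$. Since $\sum\nu_i\nu_i^T=\frac43I$, their sum is $16/3$ or $20/3$. By concavity, the sum of their square roots is at least its value at $(1,1,\frac43,2)$ or $(1,\frac53,2,2)$, respectively. These give the constants
\[\tfrac3{16}\bigl(2+\sqrt{4/3}+\sqrt2\bigr)^2=3.91405\ldots,\qquad
\tfrac3{20}\bigl(1+\sqrt{5/3}+2\sqrt2\bigr)^2=3.931\ldots\qedhere\]
\end{proof}

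\section{Five-Rings and Mismatched Faces}\label{sec:rings}

Section~\ref{sec:rings} proves the two inequalities on which the rest of the paper depends (Prop.~\ref{prop:main}). From here through Section~\ref{sec:three}, we suppose that $T$ is acute and we fix a tiling by $T$. We aim for a contradiction.

By Lemma~\ref{lem:angles}, every ring has five or six wedges and every fan has three. So the average angle is $72\dg$ in a five-ring and $60\dg$ in every other ring or fan.

\begin{prop}\label{prop:five}
The five-rings have total mass $m\ge5$.
\end{prop}

\begin{proof}
Put $c=0.3432$ and $\psi(\theta)=(c-\cos\theta)/\sin\theta$. By \eqref{eq:basic} and Lemma~\ref{lem:areas},
$$3V\sum d_{ij}\psi(\theta_{ij})
=c\Bigl(\sum\abs{F_i}\Bigr)^2-(1+c)\sum\abs{F_i}^2\ge0,$$
because $1+1/c<3.914$.

Let $\theta_*=\arccos c=69.928\ldots\dg$. Since sine increases on acute angles, $\psi(\theta)\le\theta-\theta_*$ in radians. So the average of $\psi$ over a five-ring is at most $2\pi/5-\theta_*<0.0362$.

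Next, $\psi'(\theta)=(1-cx)/(1-x^2)$ with $x=\cos\theta$. Let $k=\psi'(\pi/3)$, which exceeds $1$. The concave quadratic $k(1-x^2)-(1-cx)$ is positive at $x=0$ and vanishes at $x=1/2$. So $\psi'\ge k$ below $60\dg$, and $\psi'\le k$ from $60\dg$ to $90\dg$. Hence $\psi$ lies below its tangent line at $60\dg$, and its average over a six-ring or a fan is at most $\psi(\pi/3)<-0.181$.

By \eqref{eq:average}, $0\le0.0362\,m-0.181\,(6-m)$, that is, $m\ge5$.
\end{proof}

We now measure how far a ring is from being face-to-face.

\begin{definition}
Suppose that two tiles meet in a two-dimensional set. This set is $F\cap F'$ for a face $F$ of one tile and a face $F'$ of the other. If $F\ne F'$, we call the convex polygon $F\cap F'$ a \emph{cell}. A side of a cell is \emph{common} if it lies on the boundaries of both $F$ and $F'$, and \emph{single} otherwise.
\end{definition}

A cell has at most two common sides, since three would force $F=F'$. The relative interior of a single side lies on a side of one face and in the interior of the other. So every generic point of a single side carries a fan.

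\begin{definition}
A \emph{joint} is a pair of consecutive wedges in a ring or fan. A five-ring has five joints and a fan has two. Let $F$ and $F'$ be the faces that meet at the joint. The joint has \emph{weight} $0$ if $F=F'$. Otherwise the generic point lies on a common side of the cell $F\cap F'$. The joint then has weight $1$ if that cell has two common sides, and weight $2$ if it has only one.

The weight of a ring or fan is the sum of the weights of its joints. A ring or fan of weight $0$ is \emph{exact}.
\end{definition}

\begin{lemma}\label{lem:disjoint}
A generic point lies on a single side of at most one cell that has a common side.
\end{lemma}

\begin{proof}
We may assume that the point $x$ carries a fan. Let $F'$ be the face that has $x$ in its interior. The first and last wedges of the fan have faces $F$ and $G$ in the plane of $F'$, on opposite sides of the edge line $L$. The only cells that can have $x$ on a single side are $F\cap F'$ and $G\cap F'$. Suppose that both have a common side.

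Work in the plane of $F'$. Let $u$ and $-u$ be the outward normals of $F$ and $G$ along $L$. A common side of $F\cap F'$ does not lie on $L$, because $L$ meets the interior of $F'$. So its outward normal $u_1$ makes an angle $180\dg-\alpha$ with $u$, where $\alpha$ is an angle of $F$. In the same way, the outward normal $u_2$ of a common side of $G\cap F'$ makes an angle $\beta$ with $u$, where $\beta$ is an angle of $G$.

The angle between $u_1$ and $u_2$ is therefore $180\dg-\alpha-\beta$ or $180\dg-\abs{\alpha-\beta}$. In particular it is not zero. But $u_1$ and $u_2$ are both outward normals of $F'$, so this angle is $180\dg-\gamma$ for an angle $\gamma$ of $F'$. Thus one face angle of $T$ is the sum of two face angles, contrary to Lemma~\ref{lem:angles}.
\end{proof}

\begin{prop}\label{prop:cost}
Let $w(\tau)$ be the weight of a ring or fan of type $\tau$. Then
$$\sum_\tau w(\tau)\,\lambda_\tau\le\sqrt7\sum_{\tau\text{ a fan}}\lambda_\tau.$$
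\end{prop}

\begin{proof}
Consider a cell with at least one common side. Let $c$ and $s$ be the total lengths of its common sides and of its single sides. If it has one common side, then $c<s$, so $2c\le\sqrt7\,s$.

If it has two common sides, they start at a shared vertex of $F$ and $F'$ and enclose a face angle $\gamma$. The single sides join their other endpoints. So $s\ge c\sin(\gamma/2)\ge c/\sqrt7$, because $\cos\gamma\le5/7$.

In both cases the weighted length of the common sides is at most $\sqrt7\,s$. Add these inequalities over all such cells that meet $B_R$. The left side is at least the total weighted length of the joints in $B_R$. By Lemma~\ref{lem:disjoint}, the sum of the numbers $s$ is at most the length of the fans in $B_R$, plus $O(R^2)$. Divide by $N(R)$ and pass to the limit.
\end{proof}

Let $m_0$ and $m_1$ be the masses of the five-rings of weights $0$ and $1$, and let $g$ be the mass of the exact fans.

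\begin{prop}\label{prop:main}
We have
\begin{align}
2m_0+m_1&>5.59,\label{eq:I}\\
2m_0+m_1+g&>6.59.\label{eq:II}
\end{align}
In particular $m_0>0$.
\end{prop}

\begin{proof}
Let $\varphi$ be the mass of all fans, so $g\le\varphi\le6-m\le1$. Proposition~\ref{prop:cost} gives
$$\frac{m_1+2(m-m_0-m_1)}5+\frac{\varphi-g}3\le\frac{\sqrt7}{3}\,\varphi.$$
With $K=5\sqrt7/3<4.41$, this reads
$$2m_0+m_1\ge2m-K\varphi+\tfrac53(\varphi-g).$$
Hence $2m_0+m_1\ge10-K$, and $2m_0+m_1+g\ge2m-(K-1)\varphi\ge11-K$. The last claim follows because $m_0+m_1+g\le6$.
\end{proof}

\section{Edge-Length Graphs}\label{sec:graphs}

Section~\ref{sec:graphs} explains how the edge lengths of $T$ limit $m_0$ and $m_1$.

We recall the \emph{$d$-edge-length graph} of \cite[Sect.~4]{BDKS}. For each way of naming the vertices $P,Q,R,R'$ with $\abs{PQ}=d$, it has an edge joining the ordered pairs $(\abs{PR},\abs{QR})$ and $(\abs{PR'},\abs{QR'})$. This graph edge is labeled by the edge $PQ$ of $T$. A node thus stands for a triangle erected on the segment $PQ$.

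\begin{definition}
A five-ring is \emph{tight} if it has weight $0$ or $1$. Two different triangles on the same segment $PQ$ are \emph{nested} if they have the same angle at $P$ or the same angle at $Q$.
\end{definition}

\begin{lemma}\label{lem:walk}
In a tight five-ring or an exact fan, all the tiles have the same edge $PQ$. An exact five-ring gives a closed walk of length $5$ in the $\abs{PQ}$-edge-length graph. A five-ring of weight $1$ gives a walk of length $5$ between two nested triangles.
\end{lemma}

\begin{proof}
The joints of weight $0$ connect all the tiles, and two tiles at such a joint share a whole face. At a joint of weight $1$, the two faces share the side $PQ$ and the line of a second side.
\end{proof}

We use two consequences repeatedly. First, if all edges of length $d$ have the same dihedral angle and one of them occurs in a tight five-ring, that angle is $72\dg$. Second, suppose that every five-ring in some collection uses edges from a set of total length $s$ at least $n$ times. Then by \eqref{eq:average} the collection has mass at most $5s/n$.

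\begin{lemma}\label{lem:two}
If $T$ has at most two distinct edge lengths, then $m_1=0$, and so $2m_0>5.59$.
\end{lemma}

\begin{proof}
There are no nested faces if $T$ is regular. Otherwise let the lengths be $x$ and $y=rx$, with $1/\sqrt2\le r<1$. A triangle with sides $x,x,y$ has apex angle below $60\dg$ and base angle above $60\dg$. For sides $y,y,x$ it is the other way around. An apex angle of one equals a base angle of the other only if $r^3-2r+1=0$ or $r^3-2r^2+1=0$, and neither holds in our range. So a face angle and one adjacent side determine the other adjacent side, and no two faces are nested.
\end{proof}

\section{No Three Equal Edges at a Vertex}\label{sec:none}

Section~\ref{sec:none} reaches a contradiction when no vertex of $T$ has three edges of equal length. We assume this throughout the section.

Since $m_0>0$, there is an exact five-ring. If the four faces were pairwise noncongruent, this ring would give a closed walk of odd length in the complete graph on the faces, and the walk would contain a triangle. Three faces meet pairwise in the three edges at a vertex, so those edges would be equal.

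Hence two faces are congruent, say $F_3$ and $F_4$, and $\{d_{13},d_{23}\}=\{d_{14},d_{24}\}$. So $T$ has a mirror symmetry or a half-turn symmetry.

\begin{prop}\label{prop:mirror}
The tetrahedron $T$ has no mirror symmetry that exchanges two vertices and fixes the other two.
\end{prop}

\begin{proof}
Suppose that $d_{13}=d_{14}=x$ and $d_{23}=d_{24}=y$. Then $d_{12}\ne x,y$. We first find the exact five-rings.

Let $x\ne y$. The faces fall into three congruence classes, and every edge but $e_{12}$ joins two different classes. An odd closed walk that avoids $e_{12}$ would need edges of both lengths $x$ and $y$. So an exact five-ring uses $e_{12}$, which gives loops at $(x,y)$ and $(y,x)$. The only other edge that can have the same length is $e_{34}$, and it joins $(x,x)$ to $(y,y)$. Hence the ring consists of five copies of $e_{12}$.

Let $x=y$, so that also $d_{34}\ne x$. Each edge of the $x$-edge-length graph moves $x$ from one place in the ordered pair to the other, so that graph is bipartite. Hence exact five-rings use only $e_{12}$ and $e_{34}$. If $d_{12}=d_{34}$, then $\theta_{12}=\theta_{34}$. So if both edges occur in exact five-rings, both angles are $72\dg$. Then \eqref{eq:four} gives $2\cos\theta_{13}=(5-\sqrt5)/4$, contrary to Lemma~\ref{lem:rational}.

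In either case we may assume that $e_{12}$ is the only edge in exact five-rings. Thus $\theta_{12}=72\dg$ and $m_0\le d_{12}$. If neither $e_{13}$ nor $e_{14}$ occurred in a tight five-ring, Lemma~\ref{lem:lengths} would give
$$2m_0+m_1\le d_{12}+6-2x\le6-(2-\sqrt2)\,x<5.55,$$
contrary to \eqref{eq:I}. The same holds for $e_{23}$ and $e_{24}$.

Exchanging $V_1$ and $V_2$ if necessary, assume that $y\ne d_{34}$. Then $\theta_{23}=\theta_{24}=72\dg=\theta_{12}$, so all three face angles at $V_2$ have cosine $1/\sqrt5$. If $x=d_{34}$, the law of cosines gives
$$d_{12}^2+y^2-2d_{12}\,y/\sqrt5=2y^2-2y^2/\sqrt5,$$
whose only positive solution is $d_{12}=y$. This is excluded. So $x\ne d_{34}$, and $\theta_{13}=\theta_{14}=72\dg$ as well. Now the face angles at $V_1$ equal those at $V_2$, so $x=y$. Then \eqref{eq:four} gives $2\cos\theta_{34}=2/\sqrt5$, contrary to Lemma~\ref{lem:rational}.
\end{proof}

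\begin{prop}\label{prop:halfturn}
It is impossible that $d_{13}=d_{24}$ and $d_{14}=d_{23}$.
\end{prop}

\begin{proof}
Call these lengths $x$ and $y$. By Proposition~\ref{prop:mirror}, $x\ne y$. The edges $e_{12}$ and $e_{34}$ each join $(x,y)$ to $(y,x)$, so an exact five-ring has edge length $x$ or $y$. Say that it is $x$.

The edges $e_{13}$ and $e_{24}$ join $(d_{12},y)$ to $(y,d_{34})$, and $(y,d_{12})$ to $(d_{34},y)$. So every step moves $y$ from one place in the pair to the other, and an odd closed walk must visit $(y,y)$. We may assume that $d_{34}=y$. Then $d_{12}\ne y$ by Proposition~\ref{prop:mirror}. The graph is a path unless $d_{12}=x$. Therefore
$$d_{12}=d_{13}=d_{24}=x,\qquad d_{34}=d_{14}=d_{23}=y.$$
This is the shape studied by Edmonds \cite{Ed}. The two lengths now play symmetric roles, so we may assume that $x>y$.

Both edge-length graphs are triangles, and a closed walk of length $5$ uses each side of a triangle an odd number of times. So an exact five-ring uses $e_{12}$ (for length $x$) or $e_{34}$ (for length $y$) once or three times.

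For length $y$, put $B=x^2/y^2>1$. By \eqref{eq:cos},
$$\cos\theta_{34}=\frac{B^2-2B+2}{B(4-B)},\qquad
\cos\theta_{14}=\cos\theta_{23}=\frac{3B-2}{\sqrt{B(4-B)(4B-1)}}.$$
With $c=\cos72\dg$, the quadratic $B^2-2B+2-cB(4-B)$ has discriminant $16c^2+8c-4=0$. So $\theta_{34}\le72\dg$. Both $B(4-B)$ and $4B-1$ are at most $3(3B-2)$, so $\cos\theta_{14}\ge1/3$ and $\theta_{14}<72\dg$. Hence no exact five-ring has length $y$.

For length $x$, we have $\theta_{12}\ne\theta_{13}=\theta_{24}$, because $\angle314\ne\angle214$. So at most one of the sums $\theta_{12}+4\theta_{13}$ and $3\theta_{12}+2\theta_{13}$ equals $360\dg$. Either way $m_0\le5x/2$. Since $x+y=2$ and $x^2\le1.6\,y^2$, we have $x<1.117$. Thus $2m_0<5.585$, contrary to Lemma~\ref{lem:two}.
\end{proof}

\section{Three Equal Edges at a Vertex}\label{sec:three}

Section~\ref{sec:three} treats the remaining tetrahedra, those with
$$d_{12}=d_{13}=d_{14}=a.$$
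Call these three edges \emph{lateral}, and call the sides of $F_1$ \emph{base edges}. We divide into cases by the number of base edges of length $a$. This number is not three, because the regular tetrahedron has no five-ring.

\begin{lemma}\label{lem:onefour}
If $\theta_{13}=\theta_{14}$ and $\theta_{12}+4\theta_{13}=360\dg$, then $\angle213>60\dg$.
\end{lemma}

\begin{proof}
Cut the isosceles spherical triangle at $V_1$ into two right triangles. This gives
\[\cos\angle213=\cot\frac{\theta_{12}}2\,\cot\theta_{13}
=\cot\frac{\theta_{12}}2\,\tan\frac{\theta_{12}}4
=\frac12\Bigl(1-\tan^2\frac{\theta_{12}}4\Bigr)<\frac12.\qedhere\]
\end{proof}

\subsection*{No base edge of length $a$}

\begin{prop}\label{prop:zero}
Some base edge has length $a$.
\end{prop}

\begin{proof}
Suppose not. A base edge joins the node $(a,a)$ to a node that does not contain $a$. So base edges occur in no exact five-ring. A walk in the $a$-edge-length graph keeps $V_1$ at the same end of $PQ$. Its triangles are then isosceles with legs $a$ and a common apex, and no two of them are nested. So $m_0$ comes only from lateral edges, and $m_1$ only from base edges. By \eqref{eq:cone}, two base edges have the same dihedral angle exactly when they have the same length. In particular, a base edge in a tight five-ring has angle $72\dg$.

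If the base is equilateral, the lateral angles are all $72\dg$, and the face angles at $V_1$ have cosine $1/\sqrt5$. Then \eqref{eq:cone} gives $2\cos2\theta_{23}=-2\sqrt5/3$, contrary to Lemma~\ref{lem:rational}.

So some base edge has an angle other than $72\dg$, and $m_1\le6-3a-\ell$. If $m_0\le5a/3$, then Lemma~\ref{lem:lengths} gives
$$2m_0+m_1\le6+a/3-\ell\le6-(1-\sqrt2/3)\,\ell<5.589,$$
contrary to \eqref{eq:I}. Hence
\begin{equation}\label{eq:big}
m_0>5a/3.
\end{equation}

Suppose that the base is scalene. The $a$-edge-length graph consists of two triangles, so an exact five-ring uses one lateral edge three times and the other two once each. The three lateral angles are distinct, so it is always the same edge that is used three times. This contradicts \eqref{eq:big}.

We may therefore assume that $d_{23}=d_{24}=b\ne d_{34}$. Now $e_{12}$ gives a loop, and an exact five-ring uses it an odd number $n$ of times. Since $\theta_{12}\ne\theta_{13}=\theta_{14}$, the number $n$ is the same for all such rings. By \eqref{eq:big}, $n=1$, and so $m_0\le5a/2$. By Lemma~\ref{lem:onefour}, $\gamma=\angle213$ exceeds $60\dg$, so $b>a$. Thus $2m_0\le5a<6-\ell<5.23$, and \eqref{eq:I} forces $m_1>0$.

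Take a five-ring of weight $1$. Its walk has odd length, so its nested triangles are a lateral face and the base. On $e_{34}$ these are two different isosceles triangles with the same base, which are not nested. So the ring has length $b$, and $\theta_{23}=72\dg$.

Let $\zeta=\angle324$. Nesting means that $90\dg-\gamma/2$ equals $90\dg-\zeta/2$ or $\zeta$. By \eqref{eq:cone}, $\cos\theta_{23}=\tan(\gamma/2)\tan(\zeta/2)$. In the two cases this equals
$$\tan^2\frac\gamma2\qquad\text{or}\qquad\frac{2\tan(\gamma/4)}{(1+\tan(\gamma/4))^2}.$$
Both expressions increase with $\gamma$ and equal $1/3$ at $\gamma=60\dg$. So $\cos\theta_{23}>1/3>\cos72\dg$, a contradiction.
\end{proof}

\subsection*{Two base edges of length $a$}

\begin{prop}\label{prop:twobase}
It is impossible that $d_{23}=d_{24}=a$ and $d_{34}=b\ne a$.
\end{prop}

\begin{proof}
The edge $e_{12}$ gives a loop at $(a,a)$. The other four edges of length $a$ have the same dihedral angle, and they join $(a,a)$ to $(a,b)$ or $(b,a)$. So an exact five-ring of length $a$ uses $e_{12}$ an odd number of times. It cannot use it just once, by Lemma~\ref{lem:onefour}, because $\angle213=60\dg$. These rings therefore have mass at most $5a/3<2$.

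By Lemma~\ref{lem:two}, $e_{34}$ must also occur in an exact five-ring, so $\theta_{34}=72\dg$. Then $\sin36\dg=(a/2)/\sqrt{a^2-b^2/4}$, which gives $b<1.06\,a$. Since $5a+b=6$, we get $b<1.1$ and
$$m_0\le5a/3+b=2+2b/3<2.74,$$
contrary to Lemma~\ref{lem:two}.
\end{proof}

\subsection*{One base edge of length $a$}

Now let $d_{23}=a$, and let $b=d_{24}$ and $c=d_{34}$ both differ from $a$. Since $4a\le6-2\ell$,
\begin{equation}\label{eq:a}
a<1.111.
\end{equation}
Put $u=\cos\angle214$ and $v=\cos\angle314$. Both are positive, and neither equals $1/2$. Put $D=6V/a^3$, so that $D^2=\frac34-u^2-v^2+uv$. Placing $V_1$ at the origin, one computes
$$D\cot\theta_{12}=v-\frac u2,\quad
D\cot\theta_{13}=u-\frac v2,\quad
D\cot\theta_{14}=\frac12-uv,\quad
D\cot\theta_{23}=\frac34-\frac{u+v}2.$$
The six differences of these expressions are, up to sign,
$$\tfrac32(u-v),\quad(1+u)(v-\tfrac12),\quad(1+v)(u-\tfrac12),\quad
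\tfrac32(u-\tfrac12),\quad\tfrac32(v-\tfrac12),\quad(u-\tfrac12)(v-\tfrac12).$$
So these four angles are distinct, except that $\theta_{12}=\theta_{13}$ when $b=c$.

\begin{lemma}\label{lem:base}
Neither $e_{24}$ nor $e_{34}$ occurs in a tight five-ring, and neither has dihedral angle $60\dg$.
\end{lemma}

\begin{proof}
By symmetry we consider $e_{24}$, and we rescale so that $a=1$. Every edge of the $b$-edge-length graph joins $(1,1)$ to $(1,c)$ or $(c,1)$. So a walk of length $5$ is not closed, and its ends are $(1,1)$ and one of the other two nodes. These triangles have different angles at the end where both have a side of length $1$. Their angles at the other end agree only if
$$\frac b2=\frac{b^2+c^2-1}{2bc},\qquad\text{that is,}\qquad b^2=1+c.$$
But $1+c\ge1+1/\sqrt2>1.6$, so Lemma~\ref{lem:lengths} rules this out.

Now suppose that $\theta_{24}=60\dg$. Let $F_1$ have circumradius $\rho$ and angles $\omega_2,\omega_3,\omega_4$ at $V_2,V_3,V_4$. By \eqref{eq:cone} with $h^2=1-\rho^2$, we have $4\rho^2=1+3b^2/4$. The law of sines gives
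$$\cot\omega_4=\frac{\sqrt3\,b}2,\qquad\cot\omega_3=\frac{\sqrt{1-b^2/4}}{b}.$$
Since $\cos\omega_4\le5/7$, we get $b^2\le25/18$. Therefore
$$\cos\omega_2=\frac{b}{1+3b^2/4}\Bigl(1-\frac{\sqrt3}2\sqrt{1-b^2/4}\Bigr)
\le\frac1{\sqrt3}\Bigl(1-\sqrt{47/96}\Bigr)<\frac15,$$
contrary to Lemma~\ref{lem:angles}.
\end{proof}

\begin{lemma}\label{lem:hyperbola}
If $\theta_{12}+\theta_{13}+\theta_{14}+2\theta_{23}=360\dg$, then $4uv-u^2-v^2=3/4$, and $u,v>1/2$.
\end{lemma}

\begin{proof}
The hypothesis says that $\theta_{23}=90\dg-\Omega/2$, where $\Omega$ is the solid angle at $V_1$. By Euler's formula for a solid angle, $\tan(\Omega/2)=D/(\frac32+u+v)$. Equating this with $\cot\theta_{23}$ gives $\frac94-(u+v)^2=2D^2$, which is the stated equation. Its left side equals both $3v^2-(u-2v)^2$ and $3u^2-(v-2u)^2$. So $u,v\ge1/2$, and equality is excluded.
\end{proof}

\begin{prop}\label{prop:one}
It is impossible that exactly one base edge has length $a$.
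\end{prop}

\begin{proof}
By Lemma~\ref{lem:base}, all tight five-rings have length $a$. The $a$-edge-length graph has the edges
$$e_{12}\colon(a,a)\text{--}(a,b),\quad e_{13}\colon(a,a)\text{--}(a,c),\quad
e_{14}\colon(a,b)\text{--}(a,c),\quad e_{23}\colon(a,a)\text{--}(b,c),$$
together with the edges obtained by reversing all the pairs.

\emph{Case 1: $b=c$.} Then $e_{14}$ gives a loop, and an exact five-ring has angle sum
$$5\theta_{14},\qquad2\theta_{12}+3\theta_{14},\qquad4\theta_{12}+\theta_{14},
\qquad\text{or}\qquad2\theta_{12}+\theta_{14}+2\theta_{23}.$$
Since $\theta_{12},\theta_{14},\theta_{23}$ are distinct, the only two of these sums that could both be $360\dg$ are the first and the last. If the last is $360\dg$, then $u^2=v^2=3/8$ by Lemma~\ref{lem:hyperbola}, so
$$\cos\theta_{14}=\frac{1/2-u^2}{1-u^2}=\frac15\ne\cos72\dg.$$
Hence only one of the four sums occurs, and in each case $m_0\le5a/2$. By \eqref{eq:a}, $2m_0<5.56$, contrary to Lemma~\ref{lem:two}.

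\emph{Case 2: $b\ne c$.} An exact five-ring uses each lateral edge once, and one of $e_{12},e_{13},e_{14},e_{23}$ twice more. The four angles are distinct, so this extra edge is the same for all such rings.

Suppose that the extra edge is lateral. Then $m_0\le5a/3$. The edges $e_{24}$ and $e_{34}$ are the only ones of their lengths, and their angles are not $60\dg$, so they occur in no exact fan. Thus $m_0+m_1+g\le4a$, and
$$2m_0+m_1+g\le17a/3<6.3,$$
contrary to \eqref{eq:II}.

Suppose finally that the extra edge is $e_{23}$. By Lemma~\ref{lem:hyperbola}, the isosceles faces $F_2$ and $F_3$ have apex angles below $60\dg$, and these angles differ. The face $F_4$ is equilateral. So no nested pair can be formed from copies of these three faces. Hence every five-ring of weight $1$ involves $F_1$, and therefore uses $e_{23}$. Every exact five-ring uses $e_{23}$ twice. Equation \eqref{eq:average} for $e_{23}$ now gives
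$$2m_0+m_1\le5a<5.56,$$
contrary to \eqref{eq:I}.
\end{proof}

\section{The Least-Distorted Tile}\label{sec:best}

Section~\ref{sec:best} completes the proof, deduces the result on edge ratios, and says what is left open.

\begin{theorem}\label{thm:main}
Every tetrahedron that tiles $\R^3$ by congruent copies, face-to-face or not, has distortion at least $\sqrt2$. Up to similarity, the only one with distortion $\sqrt2$ is the Sommerville No.~1.
\end{theorem}

\begin{proof}
The Sommerville No.~1 tiles \cite{So}. It is the image of a regular tetrahedron under $\operatorname{diag}(1,1,1/\sqrt2)$, so its distortion is $\sqrt2$.

Let $T$ be any tile with $\kappa(T)\le\sqrt2$, and suppose that $T$ is acute. By Section~\ref{sec:none}, some vertex has three equal edges. This is impossible by Propositions~\ref{prop:zero}, \ref{prop:twobase}, and \ref{prop:one}. So $T$ is not acute, and Proposition~\ref{prop:right} shows that it is the Sommerville No.~1.
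\end{proof}

\begin{cor}\label{cor:edge}
Among all tetrahedral tiles, the Sommerville No.~1 is the only one whose longest edge is at most $2/\sqrt3$ times its shortest.
\end{cor}

\begin{proof}
The edges of the Sommerville No.~1 have lengths $2$ and $\sqrt3$. So it suffices to show that $\kappa\le\sqrt2$ whenever $d_{ij}^2=3+w_{ij}$ with all $w_{ij}\in[0,1]$. Let $W$ be the symmetric matrix $(w_{ij})$ with zero diagonal. If $\sum x_i=0$, then
$$2\Bigl|\sum x_iV_i\Bigr|^2=x^T(3I-W)\,x.$$
Hence $\kappa^2$ is the ratio of the largest eigenvalue to the smallest for this form on the hyperplane $\sum x_i=0$. The largest eigenvalue minus twice the smallest is convex in $W$. So we need only check adjacency matrices $W$ of graphs on four vertices.

If $W$ has eigenvalues $\mu$ on the hyperplane, the form has eigenvalues $3-\mu$ for the graph and $4+\mu$ for its complement. Up to complements, the graphs are as follows.
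\begin{center}
\begin{tabular}{|l|l|}
\hline
Graph & Eigenvalues $\mu$\\ \hline
no edges & $0,\ 0,\ 0$\\
one edge & $-1,\ 0,\ 1/2$\\
two disjoint edges & $-1,\ -1,\ 1$\\
two adjacent edges & $0,\ (-1\pm\sqrt3)/2$\\
star with three edges & $-3/2,\ 0,\ 0$\\
path with three edges & $-1/2,\ (-1\pm\sqrt5)/2$\\ \hline
\end{tabular}
\end{center}
Every row satisfies $2\mu_{\max}-\mu_{\min}\le3$ and $\mu_{\max}-2\mu_{\min}\le4$, which are the required inequalities.
\end{proof}

\begin{remark}\label{rem:area}
Let $S$ be the surface area of $T$, and let $H$ be as in Lemma~\ref{lem:areas}. By Cauchy--Schwarz,
$$\frac{S^3}{V^2}\le72\sqrt{\frac{(\tr H)^3}{\det H}}.$$
When $\kappa\le\sqrt2$, the right side is at most $72\sqrt{32}$, which is the value for the Sommerville No.~1. So every tetrahedron excluded by Theorem~\ref{thm:main} is a competitor in the least-area problem. For face-to-face tilings, the theorem thus also follows from \cite{BDKS}. For all other tilings it is new.

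There are further competitors of small area with $\kappa>\sqrt2$, and we have not excluded them. Some of them have a right dihedral angle. This allows rings of four tiles and fans of two, and Proposition~\ref{prop:five} no longer applies.
\end{remark}

We expect that the face-to-face hypothesis is unnecessary for area as well.

\begin{conj}
The Sommerville No.~1 has the least area among all tetrahedral tiles of unit volume, face-to-face or not.
\end{conj}

\subsection*{Acute tetrahedra}
Whether any acute tetrahedron tiles space \cite{ESU} also remains open. Our method has two limits there. In a long thin tetrahedron the average angle can approach $60\dg$, so few five-rings are needed. In addition, Lemma~\ref{lem:disjoint} requires that no face angle be the sum of two face angles.

\end{document}
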